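\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\esp}{ES$^+$}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{A short proof that enumeration schemes can be found automatically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A05, 05A15}
\keywords{enumeration scheme, gap vector, restricted permutation, Wilfian formula}

\begin{abstract}
Vatter's enumeration schemes can be found by computer because of two bounds. One limits the gap vectors needed to test whether an entry may be deleted, and the other limits the gap conditions that accompany the deletion. We prove both at once, by showing that the gap conditions are the minimal vectors at which the two counts in the test disagree. We also bound the gap conditions needed in the flexible schemes of Biers-Ariel.
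\end{abstract}

\maketitle

\section{Introduction}

One standard for having counted a permutation class, proposed by Wilf~\cite{wilf}, is an algorithm that finds the number of its members of length $n$ in time polynomial in $n$. Such an algorithm is called a \emph{Wilfian formula}. Zeilberger~\cite{z98} showed that a computer can discover these formulas unaided, in the form of \emph{enumeration schemes}, and Vatter~\cite{v08} extended the method to many more classes.

Vatter's main result is that the extended schemes can still be found automatically. It has two halves:
\begin{itemize}
\item a finite test for whether an entry may be deleted, and
\item a bound on the gap conditions, which say when the deletion applies.
\end{itemize}
The second half is the harder one, and later authors have tended to work around it. Zeilberger's implementation~\cite{z06} asks the user to supply a bound, as does that of Baxter and Pudwell~\cite{bp} for vincular patterns. Biers-Ariel~\cite[Section 2.3]{ba} proves a variant of the test by Vatter's argument, and quotes the bound. We know of no proof of the bound other than the original.

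Our aim is to show that the second half needs no argument of its own, because running the test already produces the gap conditions. We state Vatter's theorem in Section~\ref{sec-schemes} and prove it, without appeal to any other result, in Section~\ref{sec-proof}. Section~\ref{sec-examples} gives examples, and Section~\ref{sec-other} treats two other kinds of scheme. We begin with the basic terms.

A permutation \emph{contains} $\beta$ if some subsequence of it, called an \emph{occurrence}, is in the same relative order as $\beta$. Otherwise it \emph{avoids} $\beta$. Throughout, $B$ is a finite set of nonempty permutations, $\Av(B)$ is the class of permutations avoiding every member of $B$, and
\[
m=\|B\|_\infty
\]
is the greatest length of a member of $B$ (with $m=1$ if $B$ is empty). Whenever we delete entries from a permutation, we relabel the rest $1,2,\dots$ in the same relative order. Deleting entries preserves avoidance.

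\section{Vatter's enumeration schemes}\label{sec-schemes}

Let $\pi$ be a permutation of length $k$. A \emph{descendant} of $\pi$ is a permutation in which the entries $1,\dots,k$ appear in the order $\pi$, and a \emph{child} is a descendant of length $k+1$. We call the remaining entries of a descendant \emph{large}. The entries of $\pi$ divide the large entries among $k+1$ gaps, whose sizes, from left to right, form the \emph{gap vector} $\g\in\N^{k+1}$. For instance, $52631784$ is a descendant of $231$ with gap vector $(1,1,0,3)$. We write $z(\pi;\g)$ for the number\footnote{This is $|Z(B;\pi;\g)|$ in the notation of~\cite{v08}.} of $B$-avoiding descendants of $\pi$ with gap vector $\g$. The number of permutations of length $n$ in $\Av(B)$ is then $z(\emptyset;(n))$.

Vectors are compared componentwise, and the \emph{norm} $\|\g\|$ is the sum of the components. The \emph{basis} of a lower order ideal of $\N^{k+1}$ is the set of minimal vectors outside it. For a set $X$ of vectors, $\Av(X)$ is the ideal of those $\g$ that satisfy $\g\ge\w$ for no $\w\in X$. Its basis consists of the minimal members of $X$.

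Now fix $r\in\{1,\dots,k\}$. Deleting the entry $\pi(r)$ turns $\pi$ into a permutation $d_r(\pi)$ and merges two gaps, turning $\g$ into
\[
d_r(\g)=(g_1,\dots,g_{r-1},g_r+g_{r+1},g_{r+2},\dots,g_{k+1}).
\]
We abbreviate the counts before and after the deletion by
\[
z(\g)=z(\pi;\g)\qquad\text{and}\qquad z'(\g)=z(d_r(\pi);d_r(\g)).
\]

\begin{definition}[Vatter~\cite{v08}]
The entry $\pi(r)$ is \emph{\esp-reducible} if $z(\g)=z'(\g)$ whenever $z(\g)\neq0$. The ideal associated with this entry is
\[
\G_r(\pi)=\{\g: \text{every $\h\le\g$ has $z(\h)\neq0$ or $z'(\h)=0$}\}.
\]
\end{definition}

The basis vectors of $\G_r(\pi)$ are the \emph{gap conditions} of the reduction. Both notions involve infinitely many vectors, and the following theorem makes them computable.

\begin{theorem}[Vatter~{\cite[Propositions 6.2 and 6.3]{v08}}]\label{main}
The entry $\pi(r)$ is \esp-reducible if and only if
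\begin{equation}\label{test}
z(\g)=z'(\g)\quad\text{for all $\g$ with $z(\g)\neq0$ and $\|\g\|\le m-1$.}
\end{equation}
In that case every basis vector of $\G_r(\pi)$ has norm at most $m-1$, and
\begin{equation}\label{reduce}
z(\g)=\begin{cases}z'(\g)&\text{if $\g\in\G_r(\pi)$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

Vatter proves the three assertions separately. For the test, he shrinks a permutation down to $\pi$ and a single forbidden occurrence, a device that he adapted from~\cite{v06}. For~\eqref{reduce}, he compares $\G_r(\pi)$ with the ideal on which $z$ is nonzero. For the bound, he supposes that some basis vector is too large, determines which of $z$ and $z'$ vanish at it and below it, sets up bijections below it, and reaches a contradiction by shrinking a second time.

We keep the shrinking device, but use it once and never examine a basis vector. What we add is an explicit description of $\G_r(\pi)$, from which the bound can be read off.

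\section{Reading the gap conditions off the test}\label{sec-proof}

Collect the small vectors at which the two counts disagree into the finite set
\[
D=\{\w: \|\w\|\le m-1\text{ and }z(\w)\neq z'(\w)\}.
\]
We will show that $\G_r(\pi)=\Av(D)$ whenever the test is passed.

Two observations are needed. First,
\begin{equation}\label{up}
\text{if $z(\w)=0$ and $\g\ge\w$, then $z(\g)=0$,}
\end{equation}
because deleting large entries from a $B$-avoiding descendant with gap vector $\g$ would give one with gap vector $\w$.

Second, call a descendant of $\pi$ a \emph{witness}\footnote{The word is borrowed from Vatter~\cite{v12} and Biers-Ariel~\cite{ba}.} if it contains a member of $B$ but avoids $B$ once $\pi(r)$ is deleted. To specify a descendant with a given gap vector is to choose a relative order for its large entries. Deleting $\pi(r)$ is therefore a bijection from all descendants of $\pi$ with gap vector $\g$ to all descendants of $d_r(\pi)$ with gap vector $d_r(\g)$. The descendants whose images avoid $B$ are the $B$-avoiding ones together with the witnesses, so
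\begin{equation}\label{count}
\text{$z'(\g)-z(\g)$ is the number of witnesses with gap vector $\g$.}
\end{equation}

\begin{proposition}\label{shrink}
If $\g\in\Av(D)$, then $z(\g)=z'(\g)$.
\end{proposition}

\begin{proof}
Otherwise some witness has gap vector $\g$. Choose in it an occurrence of a member of $B$. This occurrence uses $\pi(r)$, so it uses at most $m-1$ large entries. Delete all the other large entries. What remains is still a witness, and its gap vector $\w$ satisfies $\w\le\g$ and $\|\w\|\le m-1$. Hence $\w\in D$ by~\eqref{count}, so $\g\notin\Av(D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An \esp-reducible entry satisfies~\eqref{test} by definition. Now assume~\eqref{test}, which says that $z$ vanishes on $D$, and take any $\g$.
\begin{itemize}
\item If $\g\in\Av(D)$, then $z(\h)=z'(\h)$ for all $\h\le\g$ by Proposition~\ref{shrink}. Thus $\g\in\G_r(\pi)$ and $z(\g)=z'(\g)$.
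\item If $\g\ge\w$ for some $\w\in D$, then $z(\w)=0\neq z'(\w)$. Thus $\g\notin\G_r(\pi)$, and $z(\g)=0$ by~\eqref{up}.
\end{itemize}
This proves~\eqref{reduce}, which implies that $\pi(r)$ is \esp-reducible. It also proves that $\G_r(\pi)=\Av(D)$, so the basis vectors of $\G_r(\pi)$ lie in $D$ and have norm at most $m-1$.
\end{proof}

For completeness we derive the algorithmic consequence, in the standard way~\cite{z98,v08,ba}. A \emph{finite enumeration scheme} is a finite set $S\subseteq\Av(B)$ containing the empty permutation such that, for each $\pi\in S$, either
\begin{enumerate}
\item[(i)] all $B$-avoiding children of $\pi$ lie in $S$, or
\item[(ii)] some entry $\pi(r)$ is \esp-reducible and $d_r(\pi)\in S$.
\end{enumerate}
For example, if only finitely many members of $\Av(B)$ lack an \esp-reducible entry, and $K$ exceeds all their lengths, then the members of length at most $K$ form a scheme.

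\begin{corollary}\label{auto}
There is an algorithm that, given $B$, finds a finite enumeration scheme for $\Av(B)$ whenever one exists, and converts it into a Wilfian formula.
\end{corollary}

\begin{proof}
By Theorem~\ref{main} we can decide whether a given finite set is a scheme, so we try the finite sets in turn. Once a scheme $S$ is found, fix one valid alternative for each $\pi\in S$. In case (ii), evaluate $z(\pi;\g)$ by~\eqref{reduce}, with $\G_r(\pi)=\Av(D)$. In case (i) we have $z(\pi;\zero)=1$. For $\g\neq\zero$, sorting descendants by the position of their least large entry gives
\[
z(\pi;\g)=\sum_j\sum_{i=0}^{g_j-1}z\bigl(\pi^{(j)};(g_1,\dots,g_{j-1},i,g_j-1-i,g_{j+1},\dots,g_{k+1})\bigr).
\]
Here $\pi^{(j)}$ is the child with its new entry in gap $j$, and $j$ runs over the gaps for which this child avoids $B$.

Both recurrences lower $2\|\g\|+|\pi|$, so they terminate, and neither raises $\|\g\|$. If $K$ is the greatest length in $S$, then computing $z(\emptyset;(n))$ involves $O(n^{K+1})$ pairs $(\pi,\g)$. Each pair requires $O(n)$ additions or comparisons of integers no larger than $n!$.
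\end{proof}

\section{A handful of examples}\label{sec-examples}

We first revisit Vatter's motivating example, $B=\{1342,1432\}$. Take $\pi=12$ and $r=2$. A forbidden occurrence in a witness uses the entry $2$. It must use $1$ as well, since otherwise it would begin with $2$, and $1$ could take that place. It therefore begins with $1$ and ends with $2$, so every member of $D$ lies above $(0,2,0)$. At this vector $z=0$ and $z'=2$. Hence $z$ vanishes on $D$, the entry is \esp-reducible, and $\G_2(12)=\Av(\{(0,2,0)\})$.

For $\pi=21$ and $r=2$ there are no witnesses, because an occurrence that uses $1$ begins with it, and $2$ can take its place. Thus $\{\emptyset,1,12,21\}$ is a scheme. Writing $f(a,b)=z(1;(a,b))$, we have $f(0,0)=1$ and otherwise
\[
f(a,b)=\sum_{i=0}^{a-1}f(i,a+b-1-i)+\min(b,2)\,f(a,b-1),
\]
where the last term is omitted if $b=0$. Summing over $a+b=n-1$ gives $1,2,6,22,90,\dots$.

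Neither bound in Theorem~\ref{main} can be lowered. Take $\pi=1$ and $m\ge3$, and let all members of $B$ have length $m$, so that every witness has at least $m-1$ large entries. If $B=\{12\cdots m\}$, then $z(0,m-1)=(m-1)!-1$ and $z'(0,m-1)=(m-1)!$, so the test fails, but only at norm $m-1$. If $B$ consists of all permutations of length $m$ that begin with $1$, then $D=\{(0,m-1)\}$ and $z$ vanishes there, so this vector is a gap condition.

The bound on gap conditions does require reducibility. For $B=\{123,321\}$ and $\pi=1$, the permutations $1$, $12$ and $132$ avoid $B$, while $z(0,3)=0$ and $z'(0,3)=4$. So $\G_1(1)$ has the basis vector $(0,3)$, of norm $m$. In contrast, Proposition~\ref{shrink} has no hypothesis on $\pi(r)$. It shows that $\Av(D)$ is always the largest ideal on which $z=z'$.

\section{Other kinds of scheme}\label{sec-other}

Zeilberger's original schemes use a stricter notion of reducibility. Let $\J(\pi)$ be the set of gaps $j$ for which the child $\pi^{(j)}$ contains a member of $B$. The entry $\pi(r)$ is \emph{ES-reducible} if $z=z'$ on the ideal of vectors that vanish on $\J(\pi)$. By Proposition~\ref{shrink}, $z=z'$ on an ideal if and only if that ideal is disjoint from $D$. This recovers Vatter's test for ES-reducibility~\cite[Proposition 5.2]{v08}.

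The \emph{flexible schemes} of Biers-Ariel~\cite{ba} are more permissive, as they let the deleted entry depend on $\g$. A \emph{rule} is either the equation $z(\pi;\g)=0$ or, for some $r$, the equation $z(\pi;\g)=z(d_r(\pi);d_r(\g))$. The permutation $\pi$ is \emph{FS-reducible} if there is a finite list of vectors ending in $\zero$, each with a rule attached, such that every $\g$ satisfies the rule of the first listed $\h$ with $\h\le\g$. Biers-Ariel has to impose an artificial limit on the vectors that he tries. In principle this can be avoided.

\begin{proposition}
A permutation $\pi$ of length $k$ is FS-reducible if and only if every vector in $\{0,\dots,m-1\}^{k+1}$ satisfies some rule. In that case these vectors can serve as the list.
\end{proposition}

\begin{proof}
Necessity is immediate. For sufficiency, list these vectors by weakly decreasing norm, attaching to each a rule that it satisfies. The first listed $\h$ with $\h\le\g$ is given by $h_j=\min(g_j,m-1)$. If its rule is $z(\pi;\h)=0$, then $\g$ satisfies the same rule by~\eqref{up}.

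Suppose instead that its rule deletes $\pi(r)$, and that $\g$ violates this rule. Choose a witness with gap vector $\g$ and a forbidden occurrence in it. The occurrence uses at most $h_j$ large entries of gap $j$. Delete large entries outside the occurrence until exactly $h_j$ remain in gap $j$, for every $j$. This gives a witness with gap vector $\h$, contradicting~\eqref{count}.
\end{proof}

\section{Conclusion}

A single finite set governs the reduction of an entry. The entry is \esp-reducible precisely when $z$ vanishes on $D$, and the gap conditions are then the minimal members of $D$. In particular, a program that has run the test need not search for gap conditions afterward.

Our argument does not bound the lengths of the permutations in a scheme, and the search in Corollary~\ref{auto} runs forever when no scheme exists. We do not know whether this can be avoided.

\begin{question}
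Is it decidable, given a finite set $B$, whether $\Av(B)$ has a finite enumeration scheme?
\end{question}

\end{document}
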